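\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1. }}{\ $\square$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\begin{document}

\title{Rigidity of compact null hypersurfaces without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a compact totally umbilic null hypersurface with nonpositive Ricci curvature in its null direction is totally geodesic, with no further hypothesis on the ambient space. We extend this to noncompact hypersurfaces and give a quantitative version with optimal constants. Umbilicity can be relaxed to a pinching condition with sharp exponent. It cannot be omitted in Ricci-flat spacetimes, but it can in constant curvature, where every compact null hypersurface is totally geodesic.
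\end{abstract}

\textbf{keywords} Null hypersurface, rigged metric, null convergence condition, focal submanifold.\\

\textbf{msc2020} 53C50, 53C24, 53B30.

\section{Introduction}

Compact null hypersurfaces occur in general relativity as Cauchy horizons. When they are totally geodesic their generators form a Riemannian flow, and much is known about their structure, \cite{GH,HM}. It is therefore natural to ask when a compact null hypersurface must be totally geodesic.

Under the null convergence condition this holds if the generators are complete, \cite{AHUY}, and for compact Cauchy horizons, \cite{HE,Lar,Min}, where they are complete in one direction. The difficulty is that compactness does not imply any completeness of the generators. For the opposite sign of the curvature, Guti\'errez and Olea used their rigged metric and the Bochner formula to prove the following, \cite[Theorem 5.1]{GO}: if an orientable Lorentzian manifold of dimension $n>2$ has a timelike conformal vector field and $Ric(u)\leq0$ for all null $u$, then its compact totally umbilic null hypersurfaces are totally geodesic. The conformal field provides a geodesic null section, so here too the generators are complete. The effect of symmetries and curvature was studied further in \cite{AGH2}, and Olea found a criterion for $n=4$ which involves the squared null mean curvature and does not assume completeness, \cite{Olea}. In constant curvature, a compact null hypersurface is known to be totally geodesic if it has a conformal screen and zero first Betti number, \cite{AGH1}.

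In this paper we remove the conformal field and the orientability from the theorem of Guti\'errez and Olea, Corollary \ref{main}, and we determine how far its other hypotheses can be weakened. Instead of the Bochner formula we follow the rigged volume along the generators. This idea goes back to Hawking's treatment of compact Cauchy horizons, \cite[Section 8.5]{HE}. We apply it to the region where the null mean curvature $H$ has a fixed sign, which makes geodesic completeness unnecessary.

In Section \ref{volume} we replace compactness by sublinear volume growth, and umbilicity by the condition $|B|^2\leq f|H|$ on the second fundamental form, Theorem \ref{rigidity}. Both the growth rate and the exponent are optimal. In Section \ref{comparison} we allow a positive upper bound for the Ricci curvature and find the best bound for the mean value of every convex function of $H$, Theorem \ref{convex}. Section \ref{ncc} deals with the null convergence condition. We characterize the totally geodesic case by the dynamics of the generators, and we exhibit a compact null hypersurface of the Taub--NUT vacuum spacetime which is not totally geodesic. Finally, in Section \ref{constant} we prove that in constant curvature compactness alone is enough, in every dimension, Theorem \ref{spaceform}.

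\section{Rigged null hypersurfaces}

We follow the notation of \cite{GO}. Let $(M,g)$ be a Lorentzian manifold of dimension $n=m+2\geq3$ and $L$ a smooth immersed null hypersurface without boundary. A \emph{rigging} is a vector field $\zeta$ along $L$ and transverse to it. It determines the null field $\xi\in\mathfrak X(L)$ with $g(\zeta,\xi)=1$, the screen $TL\cap\zeta^\perp$, and the Riemannian metric $\widetilde g=g+\omega\otimes\omega$ on $L$, where $\omega=g(\zeta,\cdot)$. The \emph{rigged field} $\xi$ is $\widetilde g$-unitary. A rigging exists on $L$ or on a double cover, so we always assume that one has been fixed. Volumes and integrals refer to the Riemannian measure of $\widetilde g$.

We write $\nabla_U\xi=-\tau(U)\xi-A^*(U)$, with $A^*(U)$ in the screen. The second fundamental form is $B=g(A^*\cdot,\cdot)$, its trace on the screen is $H$, and its trace-free part is $B_0$. Thus $|B|^2=|B_0|^2+H^2/m$. The hypersurface is \emph{totally geodesic} if $B=0$ and \emph{totally umbilic} if $B_0=0$. The Raychaudhuri equation is
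\begin{equation}\label{ray}
\xi(H)=Ric(\xi)+|B|^2-\tau(\xi)H.
\end{equation}
By \cite[Proposition 3.7]{GO}, $L_\xi g=-2B$ on $L$ and $\widetilde{\operatorname{div}}\,\xi=-H$. Hence the flow $\phi_t$ of $\xi$ has Jacobian
\[
J_t=\exp\Big(-\int_0^tH\circ\phi_s\,ds\Big).
\]
If $L$ is compact and $\Omega\subset L$ is measurable and invariant under the flow, then $\int_\Omega J_t$ is constant. Differentiating at $t=0$, we get
\begin{equation}\label{mean}
\int_\Omega H=0.
\end{equation}
Replacing $\zeta$ by $-\zeta$ preserves $\widetilde g$ and changes the signs of $\xi$, $B$ and $H$.

\section{Volume of the rigged metric}\label{volume}

We denote by $\mathcal B(p,r)$ the balls of $(L,\widetilde g)$. Completeness of $\xi$ as a vector field is automatic if $\widetilde g$ is complete, and it says nothing about the affine parameter of the generators.

\begin{proposition}\label{growth}
Suppose that $\xi$ is complete and $Ric(\xi)+|B|^2\leq f|H|$ for some continuous function $f$. If $H(p)\neq0$, then $\liminf_{r\to\infty}\vol\mathcal B(p,r)/r>0$.
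\end{proposition}

\begin{proof}
We can suppose $H(p)<0$. By (\ref{ray}), on any compact segment of an integral curve of $\xi$ we have $H'\leq C|H|$ for some constant $C$. So $e^{Ct}H$ is nonincreasing while it is negative, and $H$ cannot return to zero. Therefore $\Omega=\{H<0\}$ satisfies $\phi_t(\Omega)\subset\Omega$ for $t\geq0$, and $J_1>1$ on $\Omega$.

Take a relatively compact open neighborhood $U$ of $p$ in $\Omega\cap\mathcal B(p,1)$. Put $a=\int_U(J_1-1)>0$ and $U_j=U\cup\phi_1(U)\cup\dots\cup\phi_j(U)\subset\Omega$. Then
\[
\vol(U_{j+1})\geq\vol(\phi_1(U_j))=\int_{U_j}J_1\geq\vol(U_j)+a.
\]
Since $\xi$ is unitary, $U_j\subset\mathcal B(p,j+1)$, and the result follows.
\end{proof}

\begin{theorem}\label{rigidity}
Let $L$ be a null hypersurface. Suppose that it is compact or, more generally, that $\xi$ is complete and $\liminf_{r\to\infty}\vol\mathcal B(p,r)/r=0$ for all $p$. Then $L$ is totally geodesic if and only if there is a continuous function $f$ with
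\[
Ric(\xi)\leq f|H|\qquad\text{and}\qquad|B|^2\leq f|H|.
\]
\end{theorem}

\begin{proof}
If $f$ exists, Proposition \ref{growth} gives $H=0$, and then $B=0$. Conversely, $B=0$ implies $Ric(\xi)=0$ by (\ref{ray}).
\end{proof}

If $B$ is semidefinite at a point, then $|B|^2\leq H^2$ there. Taking $f=|H|$ we obtain the announced result.

\begin{corollary}\label{main}
Let $L$ be a compact null hypersurface of a Lorentzian manifold, with $Ric(u)\leq0$ for the null vectors $u$ tangent to $L$. If $L$ is totally umbilic, or if $B$ is merely semidefinite at each point, then $L$ is totally geodesic.
\end{corollary}

This applies, for instance, to every compact totally umbilic null hypersurface of an Einstein manifold.

\begin{example}
On the piece $1<r<2$ of a null cone in Minkowski space, take $\xi=(r-1)(2-r)\partial_r$ and the screen tangent to the spheres. Then $\widetilde g=ds^2+r(s)^2g_{\Sp^m}$, $s\in\R$, is complete and has linear volume growth. The hypersurface is totally umbilic and not totally geodesic, so the growth condition in Theorem \ref{rigidity} is optimal.
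\end{example}

The next lemma supplies compact examples.

\begin{lemma}\label{models}
Let $h,\sigma,\beta\in C^\infty(\R)$, with $\sigma\equiv0$ if $m=1$. Suppose that for large $|s|$ the functions $h$ and $\beta$ are locally constant, $sh(s)>0$ and $\sigma=0$. Then some $n$-dimensional Lorentzian manifold contains a compact rigged null hypersurface which is the union of two circles and $\R\times\Sp^1\times\Sp^{m-1}$, and on the latter set
\[
\xi=\partial_s,\qquad H=h(s),\qquad|B_0|=|\sigma(s)|,\qquad\tau(\xi)=\beta(s).
\]
Its measure is $\exp(-\int_0^sh)$ times the product measure.
\end{lemma}

\begin{proof}
Put $\rho=\sigma/\sqrt{m(m-1)}$, or $\rho=0$ if $m=1$. Define $a$ and $b$ by $a(0)=b(0)=1$, $a'/a=-h/m+(m-1)\rho$ and $b'/b=-h/m-\rho$. In coordinates $(s,y,u)$ consider the degenerate metric $g_0=a^2dy^2+b^2g_{\Sp^{m-1}}$.

Near each end, $c=h/m$ and $a/b$ are constant and $b\to0$. With $x=bu\in\R^m$ and the angular coordinate $w=(a/b)y+cs$ we have
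\[
g_0=|dx+x\,dw|^2,\qquad\partial_s=c\Big(\partial_w-\sum x_i\partial_{x_i}\Big).
\]
Adding the circle $x=0$ at each end gives a compact manifold $L$ to which $g_0$, $\beta$ and $\xi=\partial_s$ extend smoothly, with $\xi\neq0$ spanning $\ker g_0$.

Choose a one-form $\omega$ with $\omega(\xi)=1$ and take the Lorentzian metric $g=g_0+2\omega\,dr+2r\beta\,\omega^2$ on $L\times\R$. The hypersurface $r=0$ is null, the rigging $\partial_r$ has rigged field $\xi$, and $\tau(\xi)=\frac12\partial_rg(\xi,\xi)=\beta$. The rest follows from $L_\xi g_0=-2B$.
\end{proof}

\begin{example}
Let $n\geq4$ and $j\geq1$. Take $h=s^{2j+1}$ and $\sigma=\sqrt{2j+1}\,s^j$ near $0$, with $h\neq0$ elsewhere. The function $\beta=(\sigma^2+h^2/m-h')/h$ is smooth, and (\ref{ray}) gives $Ric(\xi)=0$. Moreover $|B|^2\leq C|H|^{2j/(2j+1)}$. So in the second inequality of Theorem \ref{rigidity} we cannot replace $|H|$ by $|H|^\alpha$ for any $\alpha<1$.
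\end{example}

\section{Integral inequalities}\label{comparison}

We now measure how far $H$ can be from zero if some positive curvature is allowed. Given $\varepsilon>0$ and $K\geq0$, put
\[
P(h)=\varepsilon+K|h|+\frac{h^2}{m},\qquad w(h)=\exp\Big(-\int_0^h\frac{s\,ds}{P(s)}\Big),\qquad Z=\int_\R\frac wP\,dh.
\]
Since $w'=-hw/P$ and $w(\pm\infty)=0$, the probability measure $d\mu=\frac{w}{ZP}\,dh$ has mean zero. The auxiliary equation in the next proof is borrowed from Stein's method in probability, \cite{Stein}.

\begin{theorem}\label{convex}
Let $L$ be a compact null hypersurface with $Ric(\xi)+|B_0|^2\leq\varepsilon$ and $|\tau(\xi)|\leq K$. Then every convex function $\Phi:\R\to\R$ satisfies
\[
\frac1{\vol(L)}\int_L\Phi(H)\leq\int_\R\Phi\,d\mu.
\]
For all $n,\varepsilon,K$ and $\Phi$ the bound is optimal, even among totally umbilic hypersurfaces.
\end{theorem}

\begin{proof}
We can suppose that $c=\int\Phi\,d\mu$ is finite. The $C^1$ function
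\[
G(h)=\frac1{w(h)}\int_h^\infty(\Phi-c)\frac wP
\]
solves $hG-PG'=\Phi-c$. Fix $h_0$. The convex function $\Phi_0(h)=\Phi(h)-c-G(h_0)h$ has zero $\mu$-integral on $(h_0,\infty)$ and on $\R$, hence also on $(-\infty,h_0)$. So it vanishes somewhere on each side of $h_0$, and by convexity $P(h_0)G'(h_0)=-\Phi_0(h_0)\geq0$. Thus $G'\geq0$. By (\ref{ray}) we have $\xi(H)\leq P(H)$, so
\[
\widetilde{\operatorname{div}}\,(G(H)\xi)\leq G'(H)P(H)-HG(H)=c-\Phi(H).
\]
Integration gives the inequality.

To prove optimality we can suppose $\Phi\geq0$, since by (\ref{mean}) affine functions give equality. For $R>0$ put $P_R(h)=\varepsilon+Kh\tanh(Rh)+h^2/m$, and define $w_R$ from $P_R$ as above. Choose $h(s)$ with $h(0)=0$ and $0\leq h'\leq P_R(h)$, such that $h'=P_R(h)$ while $|h|\leq R$ and $h$ is locally constant for large $|s|$. Lemma \ref{models}, with $\sigma=0$ and $\beta=-K\tanh(Rh)$, gives a totally umbilic hypersurface with $|\tau(\xi)|\leq K$ and $Ric(\xi)\leq\varepsilon$. On it the mean value of $\Phi(H)$ is at least
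\[
\Big(\frac2R+\int_{-R}^R\frac{w_R}{P_R}\Big)^{-1}\int_{-R}^R\Phi\,\frac{w_R}{P_R}.
\]
Let $R\to\infty$. The first factor tends to $1/Z$ by dominated convergence, and Fatou's lemma applies to the second.
\end{proof}

\begin{remark}
The best bound for the mean value of $|H|$ is $2/Z$. If $K=0$, as happens for a conformal rigging, it equals $2\sqrt{\varepsilon/m}\big/\int_{-\pi/2}^{\pi/2}\cos^mt\,dt$. If $K>0$, then $e^{-|h|/K}\leq w\leq1$ shows that it is asymptotic to $K/\log(1/\varepsilon)$ as $\varepsilon\to0$. So without the conformal field the rigidity is still stable, but only at a logarithmic rate.
\end{remark}

\section{The null convergence condition}\label{ncc}

Recall that a point is \emph{wandering} if it has a neighborhood $U$ with $\phi_t(U)\cap U=\emptyset$ for all large $t$.

\begin{theorem}
For a compact null hypersurface $L$ with $Ric(\xi)\geq0$, the following are equivalent.
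\begin{enumerate}
\item $L$ is totally geodesic.
\item The flow of $\xi$ has no wandering points.
\item The generator through almost every point has infinite affine length.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B=0$, the flow preserves volume, which gives 2. On the invariant set of points whose generator has finite affine length, let $f$ be the fraction of this length which precedes the point. Then $f\circ\phi_1>f$ and both functions have the same integral, so the set has measure zero. This gives 3.

If $B\not\equiv0$, then $H\not\equiv0$ by (\ref{ray}). Applying (\ref{mean}) to $L$, and then to the union of the orbits which meet $\{H<0\}$, we find an orbit where $H$ takes both signs. Such orbits fill an open set. Along one of them, the mean curvature $h$ with respect to the affine tangent satisfies $h'\geq h^2/m$. Since $h$ takes both signs, its interval of definition is bounded, so 3 fails. Moreover, $h$ is nondecreasing. Hence there is a nonempty open set $U\subset\{H<0\}$ with $\phi_t(U)\subset\{H>0\}$ for all large $t$, so 2 fails.
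\end{proof}

These conditions can fail even in vacuum.

\begin{example}\label{taub}
Let $(\psi,\vartheta,\varphi)$ be Euler angles on $\Sp^3$. Put $z=\cos\vartheta$ and $\eta=2(d\psi+z\,d\varphi)$, and let $V$ be the Hopf field with $\eta(V)=1$. The Taub--NUT metric with zero mass and unit NUT parameter is the Ricci-flat metric on $\R\times\Sp^3$
\[
g=\frac{1-t^2}{1+t^2}\,\eta^2-2\eta\,dt+(1+t^2)g_{\Sp^2},
\]
see \cite[Section 5.8]{HE}. If $\grad z$ is the horizontal lift of the gradient on $\Sp^2$, then
\[
\xi=\nabla(z-t)=V+\frac{(1-t^2)\partial_t+\grad z}{1+t^2},\qquad g(\xi,\xi)=\frac{t^2-z^2}{1+t^2}.
\]
So $L=\{t=z\}$ is an embedded null $3$-sphere, and $\xi$ is the rigged field of $-\partial_t$. Its volume form is $(1+z^2)\,\eta\wedge dA_{\Sp^2}$, hence
\[
H=-\widetilde{\operatorname{div}}\,\xi=-\frac{\Delta_{\Sp^2}z}{1+z^2}=\frac{2z}{1+z^2}.
\]
Taking products with flat tori, we see that in every dimension $n\geq4$ there is a Ricci-flat spacetime with a compact null hypersurface which is not totally geodesic. In particular, the hypothesis on $B$ in Corollary \ref{main} cannot be omitted.
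\end{example}

\begin{example}
The sign of the curvature in Corollary \ref{main} cannot be reversed in any dimension. The metric $g_2=(1-t^2)dy^2-2\,dy\,dt$ on $\R\times\Sp^1$ has curvature $-1$, and $\operatorname{Hess}t=tg_2$. The Bertotti--Robinson product $g=g_2+g_{\Sp^m}$ satisfies $Ric(u)=m\,g_{\Sp^m}(u,u)\geq0$ for null $u$. If $z$ is a height function of $\Sp^m$, then $\{t=z\}$ is compact and null, with $B=-\operatorname{Hess}(z-t)=zg$.
\end{example}

\section{Ambient spaces of constant curvature}\label{constant}

In contrast with Example \ref{taub}, we have the following result. No completeness is assumed.

\begin{theorem}\label{spaceform}
Every compact null hypersurface of a Lorentzian manifold of constant curvature is totally geodesic.
\end{theorem}

Throughout this section $M$ has constant curvature $c$, and $L$ is compact, connected and not totally geodesic. We will show that the nearest focal sets of $L$ are submanifolds fixed by boosts, and that these boosts are incompatible. The local facts on focal sets are null versions of classical ones for Dupin hypersurfaces, see \cite[Chapter 2]{CR}.

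Give $\R^{n+2}$ a scalar product of index $2$ and fix $v\neq0$ with $\langle v,v\rangle=-c$. The quadric
\[
Q=\{x:\langle x,x\rangle=0,\ \langle x,v\rangle=1\}
\]
is Lorentzian of curvature $c$, and its local isometries are restrictions of linear isometries fixing $v$. Cover $L$ by finitely many relatively compact isometric charts with values in $Q$. In them, points and tangent vectors are elements of $\R^{n+2}$, whose Euclidean norm we denote by $\|\cdot\|$. We have $d\xi(U)=\nabla_U\xi$, because $d\xi(U)$ is orthogonal to $x$ and $v$.

The eigenvalues $\lambda_1\geq\dots\geq\lambda_m$ of $A^*$ on the screen are Lipschitz functions. Reversing $\xi$ exchanges $\lambda_1$ and $-\lambda_m$, so each statement on $\lambda_1$ has a counterpart for $\lambda_m$. The Riccati equation of $A^*$ has no curvature term. Hence, along $\phi_t(y)$, the operator $A^*$ is diagonal in a parallel orthonormal frame $e_i$ of $TL/\R\xi$, and
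\begin{equation}\label{riccati}
\lambda_i(\phi_ty)=\frac{\theta'\lambda_i(y)}{1-\theta\lambda_i(y)},\qquad d\phi_t(e_i)=(1-\theta\lambda_i(y))\,e_i,
\end{equation}
where $\theta(t)$ is the affine parameter with $\theta(0)=0$ and $\theta'(0)=1$. In particular, signs and multiplicities are constant along the generators. If $\lambda_1(y)>0$, we write
\[
\delta(t)=1-\theta\lambda_1(y)=\exp\Big(-\int_0^t\lambda_1(\phi_sy)\,ds\Big).
\]
For $t\geq0$ the factors $1-\theta\lambda_i(y)$ then lie between $\delta$ and $1+|\lambda_m(y)|/\lambda_1(y)$, and those with $\lambda_i(y)>0$ are at most $1$.

\begin{lemma}\label{ae}
At almost every point where $B\neq0$ we have $\lambda_1>0>\lambda_m$, $\sum_{j\geq0}J_j<\infty$ and $\delta(t)\to0$ as $t\to\infty$. In particular, $\lambda_1\geq0\geq\lambda_m$ on $L$.
\end{lemma}

\begin{proof}
The set where $B$ is nonzero and semidefinite of a given sign is invariant, so it has measure zero by (\ref{mean}). Where $\lambda_1>0>\lambda_m$, the ratio $\lambda_1/|\lambda_m|$ is strictly increasing along the flow. So each such point has a neighborhood $U$ with the $\phi_j(U)$ pairwise disjoint, and $\int_U\sum J_j\leq\vol(L)$. Finally, $\delta$ is decreasing and $\delta^m\leq J_t$.
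\end{proof}

Where $\lambda_1>0$ we put $\nu=\xi/\lambda_1$ and define the \emph{focal map} $F=x+\nu$. With $q=d\lambda_1+\lambda_1\tau$, wherever $\lambda_1$ is smooth we have
\begin{equation}\label{dF}
dF(U)=U-\frac{A^*(U)}{\lambda_1}-\frac{q(U)}{\lambda_1}\,\nu.
\end{equation}
If the chart is continued along a generator, then $F$ is constant on it and $\nu(\phi_ty)=\delta\nu(y)$. We call a point \emph{$k$-regular} if $\lambda_1$ is positive and has constant multiplicity $k$ near it, and we denote its eigenbundle by $E$. Regular points are open and dense in $\{\lambda_1>0\}$, and $k<m$ by Lemma \ref{ae}.

\begin{lemma}\label{dupin}
At regular points, $\ker dF=E\oplus\R\xi$.
\end{lemma}

\begin{proof}
We must show $q(e)=0$ for unitary $e\in E$. If $k\geq2$, take a unitary section $e'$ of $E$ orthogonal to $e$. By the Codazzi equation, $(\nabla^L_UB)(V,W)+\tau(U)B(V,W)$ is symmetric, where $\nabla^L$ is the induced connection. Its value is $q(e)$ on $(e,e',e')$ and $0$ on $(e',e,e')$.

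If $k=1$, the equality $F\circ\phi_t=F$, together with (\ref{riccati}) and (\ref{dF}), shows that $\delta^2q(e)/\lambda_1$ is constant along each orbit. Suppose that it is not zero on the orbit of $y$. Since $q(e)$ is bounded, $\lambda_1\leq C\delta^2$ there, so $(\delta^{-2})'\leq2C$ and $\delta\geq(1+2Ct)^{-1/2}$. The other factors of $J_t$ are bounded below, because $\lambda_2(y)<\lambda_1(y)$. Thus $\sum J_j(y)=\infty$. By Lemma \ref{ae} and continuity, $q(e)=0$.
\end{proof}

Near a $k$-regular point, $F$ is therefore a submersion onto a spacelike \emph{focal submanifold} $\Sigma\subset Q$ of dimension $m-k$, whose germ is constant along each leaf of $E\oplus\R\xi$. The vector $\nu$ is normal to $\Sigma$. We need three consequences.

\begin{enumerate}
\item[(a)] The map $x\mapsto(F,\nu)$ identifies $L$ locally with an open set of null normals to $\Sigma$, since $x=F-\nu$ and both manifolds have dimension $m+1$. So a one-parameter group of isometries locally preserves $L$ if and only if it locally preserves $\Sigma$.

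\item[(b)] The shape operator $S_\nu$ of $\Sigma$ has eigenvalues $\lambda_i/(\lambda_1-\lambda_i)$, $i>k$. This follows from (\ref{dF}) and the part of $dx=dF-d\nu$ tangent to $\Sigma$.

\item[(c)] Let $D\subset L$ be a hypersurface transverse to $\xi$, and identify $TD$ with $TL/\R\xi$. The leaves of $E$ in $D$ are totally umbilic in $D$, and their mean curvature vector $\kappa$ satisfies
\[
T\Sigma=\{Y-g(\kappa,Y)\nu:\ Y\in TD,\ Y\perp E\}.
\]
Indeed, by (\ref{dF}), for each such $Y$ there is a unique $a$ with $Y+a\nu\in T\Sigma$. If $\gamma$ is a unit speed curve in the leaf, then $\gamma''=-\nu''$ is orthogonal to $T\Sigma$ and $\langle\gamma'',\nu\rangle=1$. Hence $\langle\gamma'',Y\rangle=-a$ for every $\gamma$.
\end{enumerate}

We also need the holonomy of the generators. Fix a timelike vector field along $L$. For $p\in L$, let $D_p$ be the disc of a fixed small radius about $p$ in the intersection of $L$ with the totally geodesic spacelike hypersurface orthogonal to that field at $p$. These discs have uniformly bounded geometry. There is $\epsilon_0>0$, much smaller than their radius, with the following property. If $x\in D_p$ is within distance $\epsilon_0$ of $p$, then following the flow for a time between $1/2$ and $3/2$ maps the $\epsilon_0$-ball about $x$ in $D_p$ into $D_{\phi_1x}$.

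By iteration we get maps $\Psi_j$ into $D_{\phi_jx}$. They are defined for all $j$ on any curve starting at $x$ whose successive images have length less than $\epsilon_0$, and their differentials are given by (\ref{riccati}). In particular, if $\lambda_1(x)>0$, they are all defined on a fixed neighborhood of $x$. Moreover,
\begin{equation}\label{hol}
F\circ\Psi_j=T_j\circ F,
\end{equation}
where $T_j$ is the linear isometry fixing $v$ which takes the chart at $x$, continued along the orbit, to a chart of our atlas containing $D_{\phi_jx}$.

\begin{lemma}\label{nosphere}
No compact leaf of $E$ in $D_p$, consisting of regular points and of intrinsic diameter less than $\epsilon_0/2$, passes within distance $\epsilon_0$ of $p$.
\end{lemma}

\begin{proof}
Suppose there is such a leaf, of dimension $k$. It has a neighborhood $U$ which $F$ fibers by compact leaves. Since the holonomy does not expand the leaves, all the $\Psi_j$ are defined on $U$ if it is thin enough. By Lemma \ref{ae} and Fubini's theorem, there are leaves $\Lambda_1,\dots,\Lambda_s$ on which $\delta\to0$ almost everywhere and such that the vectors $F(\Lambda_i)$ span the same subspace $W$ as $F(U)$. By dominated convergence, the $k$-volume of $\Psi_j(\Lambda_i)$ tends to zero for each $i$.

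Given $j$, choose $i$ maximizing $\|T_jF(\Lambda_i)\|$. The unit tangent vectors to $\Sigma$ at $F(\Lambda_i)$ form a bounded subset of $W$, so their images under $T_j$ have norm at most $C\|T_jF(\Lambda_i)\|$. By (c) and (\ref{hol}), at every point of $\Psi_j(\Lambda_i)$ and for unitary $Y\perp E$,
\[
\|Y-g(\kappa,Y)\nu\|\leq C\|x+\nu\|.
\]
Here $x$ and $Y$ are bounded and $\|\nu\|$ is bounded away from zero. So $|\kappa|$ is bounded on $\Psi_j(\Lambda_i)$ independently of $j$. But closed submanifolds with bounded second fundamental form in our discs have volume bounded away from zero, a contradiction.
\end{proof}

\begin{lemma}\label{nozero}
The tensor $B$ has no zeros.
\end{lemma}

\begin{proof}
Fix $p$. The disc $D=D_p$ is a hypersurface of a Riemannian manifold of curvature $c$. Rescale $\xi$ along $D$ to be the sum of the two unit normals, and use $TD$ as screen. Then $\tau=0$ on $TD$ and $A^*$ is the usual shape operator. By Lemma \ref{dupin}, $\lambda_1$ is constant on the leaves of $E$. Hence each leaf is an open part of an extrinsic sphere (a circle if $k=1$), \cite[Chapter 2]{CR}, and $|\kappa|$ is constant on it. Choose $C$ so large that $|\kappa|>C$ makes this sphere compact, with intrinsic diameter less than $\epsilon_0/(2m)$. Comparing (\ref{dF}) with (c), at regular points we have
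\begin{equation}\label{grad}
g((\lambda_1-A^*)\kappa,X)=X(\lambda_1)=(\nabla^D_XB)(e,e)
\end{equation}
for all $X\in TD$ and all unitary $e\in E$.

We prove by induction on $k$ that $|\kappa|\leq C$ at the $k$-regular points within distance $(1-k/m)\epsilon_0$ of $p$. Suppose this fails at some point. By Lemma \ref{nosphere} its leaf is not a whole sphere, so a minimizing great circle arc from the point leaves the leaf for the first time at some $x'\in D$. Along the arc $\lambda_1$ is constant and $S_\nu$ is bounded, so by (b) the multiplicity of $\lambda_1$ at $x'$ is still $k$. Since $x'$ is not $k$-regular, it is a limit of regular points $x_i$ of smaller multiplicity. This is impossible if $k=1$.

If $k>1$, then $|\kappa(x_i)|\leq C$. We can suppose that $\kappa(x_i)\to\kappa'$, and that unit vectors of $E_{x_i}$ converge to some $e'\in E_{x'}$. Let $\kappa''\perp E_{x'}$ be a limit of $\kappa$ along the arc. Passing to the limit in (\ref{grad}) from both sides, with the same limit vector $e'$, gives $(\lambda_1-A^*)(\kappa'-\kappa'')=0$. So $\kappa''$ is an orthogonal projection of $\kappa'$ and $|\kappa''|\leq C$. This contradiction completes the induction.

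By density, at each point near $p$ with $\lambda_1>0$ some unit eigenvector $e$ of $\lambda_1$ satisfies $|(\nabla^DB)(e,e)|\leq C(\lambda_1-\lambda_m)$. Wherever $\lambda_1$ is differentiable, its differential is $(\nabla^DB)(e,e)$ for every unit eigenvector $e$, and it vanishes if $\lambda_1=0$. The same argument applies to $\lambda_m$. Thus
\[
|d(\lambda_1-\lambda_m)|\leq2C(\lambda_1-\lambda_m)
\]
almost everywhere near $p$ in $D$. By Gronwall's inequality, the closed invariant set $\{\lambda_1=\lambda_m\}=\{B=0\}$ is open in $L$. Hence it is empty.
\end{proof}

\begin{lemma}\label{plane}
Near each regular point, the values of $F$ are orthogonal to a fixed Lorentzian plane $\Pi\subset v^\perp$. There is a regular point $p$ for which $\Pi$ can be chosen to contain $\xi_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{nozero}, the invariant sets
\[
\Omega_k=\{\lambda_1=\dots=\lambda_k>0=\lambda_{k+1}=\dots=\lambda_m\}
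\]
are compact and pairwise disjoint. Suppose $\lambda_1(y)>0$. Since $|\lambda_m|/\lambda_1$ is nonincreasing along the flow, $\lambda_1(\phi_ty)$ is bounded away from zero for $t\geq0$, locally uniformly in $y$. So $\delta\to0$, and by (\ref{riccati}) the orbit approaches $\Omega_k$, where $k$ is the multiplicity of $\lambda_1(y)$.

Let $x$ be $k$-regular and let $p\in\Omega_k$ be the limit of a subsequence of $\phi_j(x)$. Near $p$, let $E$ denote the smooth bundle spanned by the first $k$ eigenvectors. Take a small $(m-k)$-disc $\Delta\subset D_x$ through $x$ transverse to $E$, and move $\Psi_j(\Delta)$ into $D_p$ along the flow. By (\ref{riccati}), the induced metrics on $\Delta$ converge uniformly to the Riemannian metric $F^*g$, the images approach $\Omega_k$, and their tangent spaces approach $E^\perp$. So near $p$ the images contain graphs over a fixed ball. A subsequence converges in $C^1$ to an $(m-k)$-disc $\Delta_\infty\subset\Omega_k$ through $p$, tangent to $E^\perp=\ker B$.

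A short curve tangent to $E$ and starting on $\Delta_\infty$ is not expanded by the holonomy, so all its images remain close to $\Omega_k$. Hence $\lambda_1$ has multiplicity $k$ on it. These curves fill a neighborhood $U$ of $p$ in $D_p$, so $p$ is $k$-regular. Shrinking $U$, we have $F(U)\subset F(\Delta_\infty)$. Along $\Delta_\infty$ we have $d\xi=-\tau\otimes\xi$, so $\xi$ has constant direction there. Therefore $\xi_p$ is orthogonal to $W=\operatorname{span}(F(U)\cup\{v\})$.

Now use the holonomy along the orbit of $p$, which is defined on $U$ if $U$ is small. By (\ref{hol}) and the lower bound for $\lambda_1$, the maps $T_j$ are bounded on $W$. On the other hand, $T_j\nu(p)=\nu(\phi_jp)/\delta(j)$ is unbounded. So $\xi_p\notin W$, and some vector of $W^\perp$ is not orthogonal to $\xi_p$. Together with $\xi_p$ it spans the required plane at $p$. Since the orbit of $x$ meets $U$ and $F$ is constant along the generators, a change of chart gives the plane at $x$.
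\end{proof}

\begin{proof}[Proof of Theorem \ref{spaceform}]
Take $p$ and $\Pi$ as in Lemma \ref{plane}, and let $\Sigma\subset\Pi^\perp$ be the focal submanifold at $p$. Put $n_0=\nu(p)$ and let $n_1\in\Pi$ be null with $\langle n_0,n_1\rangle=1$. By (a), a transversal to the generators through $p$ is
\[
X(y,u)=y-\nu,\qquad\nu=n_0+u-\tfrac12|u|^2n_1,
\]
where $y\in\Sigma$ and $u$ is a small vector normal to $\Sigma$ at $y$ and orthogonal to $\Pi$. Since $n_0$ and $n_1$ are constant, $S_\nu=S_u$. Let $\ell(y,u)$ be the least eigenvalue of $S_u$. Where $\lambda_m<0$, (b) shows that $\ell<0$ and that the opposite focal map $F_-=x+\xi/\lambda_m$ equals $y+\nu/\ell$. Hence, for $r$ near $1$,
\begin{equation}\label{scale}
F_-(X(y,ru))=y+\frac{1}{\ell(y,u)}\Big(u+\frac1r\,n_0-\frac r2|u|^2n_1\Big).
\end{equation}

By Lemmas \ref{ae} and \ref{nozero}, the points which are regular for $\lambda_m$ form an open, dense and invariant subset of $L$. Choose $(y,u)$ such that it contains both $X(y,u)$ and $X(y,-u)$. Lemma \ref{plane} gives Lorentzian planes $\Pi',\Pi''\subset v^\perp$ orthogonal to the values of $F_-$ near these two points, respectively. The functions $1$, $r$ and $1/r$ are linearly independent, so (\ref{scale}) yields
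\begin{equation}\label{orth}
\Pi'\perp\Pi,\qquad\Pi''\perp\Pi,\qquad\Pi'\perp y+\frac u{\ell(y,u)}.
\end{equation}
As the index of $\R^{n+2}$ is $2$, both $(\Pi\oplus\Pi')^\perp$ and $(\Pi\oplus\Pi'')^\perp$ are positive definite.

Let $b_s$ be the boosts of $\Pi'$, extended by the identity on $\Pi'^\perp$. They are isometries of $Q$ and fix the values of $F_-$ near $X(y,u)$. We apply (a) repeatedly. For small $s$ the boosts preserve $L$ near $X(y,u)$, hence $\Sigma$ near $y$, hence $L$ near $X(y,-u)$, and hence the image of $F_-$ there.

Thus $z=F_-(X(y,-u))$ satisfies $b_sz\perp\Pi''$ for small $s$. Write
\[
b_sz=z+(e^s-1)\alpha+(e^{-s}-1)\beta,
\]
where $\alpha$ and $\beta$ are the components of $z$ along the two null lines of $\Pi'$. Both are isotropic and lie in $(\Pi\oplus\Pi'')^\perp$, so they vanish. Therefore $z\perp\Pi'$, and so $y-u/\ell(y,-u)\perp\Pi'$. Since $\ell(y,u)$ and $\ell(y,-u)$ are negative, $y$ is a convex combination of this vector and the last one in (\ref{orth}). So the nonzero null vector $y$ lies in the positive definite space $(\Pi\oplus\Pi')^\perp$, which is a contradiction.
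\end{proof}

\end{document}
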